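\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[The Kodaira problem for real structures]
{The Kodaira problem \\ for real structures on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ho}[1]{\mathrm{H}^{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

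\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with a real structure $\sigma$. Assume that $X$ has arbitrarily small projective deformations. We show that, in every dimension $n\ge8$, the pair $(X,\sigma)$ may nevertheless fail to have the equivariant homotopy type of a real projective manifold. For $n\ge9$ the examples are simply connected. The obstruction lies in the Brauer group of an imaginary quadratic field.
\end{abstract}

\maketitle

\section*{Introduction}

Algebraic varieties are often classified up to deformation inside the larger class of compact K\"ahler manifolds, where period maps and Torelli theorems take their simplest form. One then has to know whether the enlargement has created new deformation classes. For K3 surfaces and for complex tori, for instance, it has not.

This is the subject of the Kodaira problem. One says that a compact K\"ahler manifold has an algebraic approximation if it has arbitrarily small projective deformations. K.~Kodaira \cite{Kodaira} proved that all K\"ahler surfaces have one, and H.-Y.~Lin \cite{Lin} proved the same for threefolds. In every dimension $\ge4$, C.~Voisin \cite{Voisin1} found K\"ahler manifolds which do not even have the homotopy type of a projective manifold; see \cite{Voisin2} and \cite{Oguiso} for further examples.

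Real algebraic varieties, too, are commonly classified within the K\"ahler category, as pairs $(X,\sigma)$ with $\sigma$ an antiholomorphic involution, see V.~Kharlamov's survey \cite{Kharlamov}. The obstructions just mentioned concern the complex manifold $X$ alone. The real part of the Kodaira problem is therefore the following: \emph{if $X$ has an algebraic approximation, can the pair $(X,\sigma)$ be deformed to a real projective manifold?} We do not know a reference where the question is put in this form. There are reasons to expect a positive answer. Projectivity itself always descends to $\RR$, real tori have real algebraic approximations, and the density criterion for Hodge loci, which is the usual source of approximations, has a real counterpart due to O.~Benoist \cite{Benoist}.

In this note, we show that the answer is negative. For every $n\ge8$ we construct a compact K\"ahler manifold $X$ of dimension $n$, simply connected if $n\ge9$, with two real structures. For the first one, $X$ is a limit of real projective manifolds. For the second one, the rational cohomology algebra of $X$ with its involution is not that of any real projective manifold.

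The device of recording endomorphisms of a torus in a cohomology algebra by blowing up their graphs is Voisin's, and so is the use of Kummer manifolds to kill the fundamental group. We recover the endomorphisms by a connectedness argument of P.~Deligne, also found in \cite{Voisin1}. Voisin uses a commutative field of endomorphisms, which excludes all projective complex structures. We use a quaternion algebra which is not isomorphic to its Galois conjugate. Projective complex structures then remain dense in the parameter space, but some of the real loci of this space miss them entirely. We do not settle the question in dimension $\le7$, nor its bimeromorphic version.

Section~\ref{notation} fixes the terminology. Section~\ref{general} contains the standard facts on tori, polarizations and blow-ups which we need. In Section~\ref{quat} we determine the projective members of a family of tori with quaternionic multiplication. The manifolds are constructed in Section~\ref{results}. Theorem~\ref{criterion} tells which of the real structures we put on them deform to projective ones, and Theorem~\ref{main} is the statement announced above.

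\section{Notation and conventions}
\label{notation}

\subsection{\relax}

We write $\ii=\sqrt{-1}$. For a vector space or an algebra $V$ over $\QQ$ we put $V_{\RR}=V\otimes_{\QQ}\RR$ and $V_{\CC}=V\otimes_{\QQ}\CC$. Compact complex manifolds are assumed to be connected.

A \emph{real structure} on a complex manifold is an antiholomorphic involution, and its fixed point set is the \emph{real locus}. A \emph{real projective manifold} is a projective manifold $Y$ with a real structure $\tau$. Such a pair always comes from a projective variety over $\RR$, because $L\otimes\overline{\tau^*L}$ is a real ample line bundle whenever $L$ is ample.

\subsection{\relax}
\label{deform}

A \emph{family} is a proper holomorphic submersion $\mathcal{X}\to B$ onto a connected complex manifold. It is an \emph{algebraic approximation} of the fiber $X_b$ if $b$ lies in the closure of the set of points with projective fibers.

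A family is \emph{real} if $\mathcal{X}$ and $B$ carry compatible real structures. The fibers over the real locus $B(\RR)$ then inherit real structures. A real family is a \emph{real algebraic approximation} of the fiber over $b\in B(\RR)$ if $b$ lies in the closure of the set of points of $B(\RR)$ with projective fibers.

\emph{Real deformation equivalence} is the equivalence relation generated by isomorphism and by lying over the same connected component of $B(\RR)$ in a real family. By the equivariant Ehresmann theorem, real deformation equivalent manifolds are equivariantly diffeomorphic.

\subsection{\relax}
\label{Hodge}

We regard a \emph{Hodge structure} as a finite-dimensional $\QQ$-vector space $V$ with a continuous linear action $h$ of the unit circle on $V_{\RR}$ such that $h(-1)=\pm1$. Put $C=h(\ii)$. A \emph{polarization} is an $h$-invariant rational bilinear form $b$ such that the form $b(x,Cy)$ on $V_{\RR}$ is symmetric and positive definite. Substructures and duals of polarizable Hodge structures are polarizable.

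If $Y$ is a compact K\"ahler manifold, we let $h(z)$ act on $\Ho{p,q}(Y)$ by $z^{p-q}$. This is an action by automorphisms of the graded algebra $\Ho*(Y,\RR)$. A real structure $\tau$ on $Y$ interchanges $\Ho{p,q}$ and $\Ho{q,p}$, so that
\begin{equation}\label{reverse}
\tau^*h(z)\tau^*=h(z)^{-1}.
\end{equation}
If $Y$ is projective, then each $\Ho{k}(Y,\QQ)$ is polarizable.

\section{Generalities on tori and blow-ups}
\label{general}

The material of this section is classical. We refer to \cite{Voisin-book} for Hodge theory and to \cite{Mumford} for Abelian varieties.

\subsection{The universal torus}
\label{universal}

Let $V$ be a $\QQ$-vector space of even dimension and $L\subset V$ be a lattice. The set $\J$ of operators $J$ on $V_{\RR}$ with $J^2=-1$ is an open subset of a Grassmannian of $V_{\CC}$, via $J\mapsto F_J=\Ker(J+\ii)$. Its tangent space at $J$ consists of the operators $\eta$ anticommuting with $J$, and the complex structure on this space is $\eta\mapsto J\eta$. The tori
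$$(V_{\RR}/L,\,J)=V_{\CC}/(F_J+L)$$
form a family over $\J$. Points of finite order give holomorphic sections of it. If a rational subspace of $V$ is stable under all $J$ in a complex submanifold of $\J$, it gives a family of subtori over this submanifold.

The map $(J,x)\mapsto(-J,x)$ is induced by the complex conjugation of $V_{\CC}$ and hence is antiholomorphic. It follows that any involution $\sigma$ of $L$ makes the family real, by
\begin{equation}\label{real-family}
(J,x)\mapsto(-\sigma J\sigma,\ \sigma x).
\end{equation}

\subsection{Polarizations}

Each $J\in\J$ defines a Hodge structure on $V$, with $h(e^{\ii t})=\exp tJ$ and $C=J$. By Riemann's theorem, the corresponding torus is projective if and only if this Hodge structure is polarizable.

\begin{lemma}[cf.\ {\cite[\S2]{Deligne}}]\label{square}
If the Hodge structure $V\otimes V$ is polarizable, then so is $V$.
\end{lemma}

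\begin{proof}
Let $G\subseteq GL(V)$ be the smallest algebraic subgroup defined over $\QQ$ whose real points contain the image of $h$. It is connected, and any polarization $b$ of $V\otimes V$ is $G$-invariant. Consider the real form
$$G^*=\{g\in G(\CC)\mid J^{-1}\bar{g}J=g\}.$$
It preserves the positive Hermitian form $b(x,(J\otimes J)\bar{y})$ on $(V\otimes V)_{\CC}$. Thus the operators $g\otimes g$ with $g\in G^*$ are bounded, and $G^*$ is compact.

Choose a positive $G^*$-invariant Hermitian form $H$ on $V_{\CC}$, linear in the first argument. The bilinear form $\beta(x,y)=H(x,J^{-1}\bar{y})$ is invariant under $G^*$, hence under its Zariski closure $G(\CC)$. Its real part is a $G$-invariant form on $V_{\RR}$ which is positive on the pairs $(x,Jx)$, $x\ne0$. This positivity is an open condition, and the space of $G$-invariant forms is defined over $\QQ$. So there is a rational $G$-invariant form $\beta'$ with the same property. Then $\beta'(x,y)-\beta'(y,x)$ is a polarization of $V$.
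\end{proof}

\subsection{Decomposable bivectors}

Let $U$ be a real vector space of dimension $\ge5$. Recall that $\theta\in\Lambda^2U\otimes_{\RR}\CC$ is decomposable if and only if $\theta\wedge\theta=0$.

\begin{lemma}\label{Plucker}
A one-parameter subgroup of $GL(\Lambda^2U)$ which preserves the complex cone of decomposable bivectors has the form $\Lambda^2\exp t\xi$ for a unique $\xi\in\End U$. If its generator is semisimple, then so is $\xi$.
\end{lemma}

\begin{proof}
The identity component of the automorphism group of a Grassmannian is the projective linear group \cite{Chow}. Hence the Lie algebra of the stabilizer of the cone is the complexification of the image of $\mathfrak{gl}(U)\to\mathfrak{gl}(\Lambda^2U)$. This map is injective and respects Jordan decompositions.
\end{proof}

\subsection{Blow-ups}

Let $\pi:X\to X'$ be the blow-up of a compact K\"ahler manifold along a submanifold $Z$ of codimension $r\ge3$. Then $X$ is K\"ahler and has the same fundamental group as $X'$. Let $\iota:E\to X$ be the exceptional divisor and $\zeta=[E]|_E$. By \cite[Thm.\,7.31]{Voisin-book},
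\begin{equation}\label{blow-up}
\begin{aligned}
\Ho2(X)&=\pi^*\Ho2(X')\oplus\iota_*\Ho0(Z),\\
\Ho4(X)&=\pi^*\Ho4(X')\oplus\iota_*\Ho2(Z)\oplus\iota_*\bigl(\zeta\cdot\Ho0(Z)\bigr),
\end{aligned}
\end{equation}
where classes on $Z$ are pulled back to $E$ and each summand is embedded injectively. Moreover $[E]\cdot\pi^*y=\iota_*(y|_Z)$ and $[E]^2=\iota_*\zeta$.

\section{Tori with quaternionic multiplication}
\label{quat}

Our reference on quaternion algebras is \cite{Voight}. For a field $K$ of characteristic zero and $a,b\in K^{\times}$, we denote by $(a,b)_K$ the algebra generated by two anticommuting elements with squares $a$ and $b$.

\subsection{The algebra}

From now on, $K\subset\CC$ is an imaginary quadratic field and $A$ is a quaternion algebra with center $K$ such that
\begin{equation}\label{asym}
\text{no automorphism of the ring $A$ acts non-trivially on $K$.}
\end{equation}
In other words, $A$ is not isomorphic to its Galois conjugate. Then $A$ is not of the form $B\otimes_{\QQ}K$ for a $\QQ$-algebra $B$. In particular, $A$ is a division algebra. We have $\dim_{\QQ}A=8$ and $A_{\RR}\simeq M_2(\CC)$, the center of $A_{\RR}$ being $K_{\RR}=\CC$.

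\begin{example}\label{algebra}
Take $K=\QQ(\ii)$ and $A=(2,\,2+\ii)_K$, with generators
$$e^2=2,\qquad f^2=2+\ii,\qquad ef=-fe.$$
The primes $(2+\ii)$ and $(2-\ii)$ of $K$ are conjugate, and both completions are $\QQ_5$. At the first prime, $2+\ii$ is a uniformizer and $2$ is a unit which is not a square modulo $5$, so $A$ does not split there. At the second prime both entries are units, so $A$ splits. Hence \eqref{asym} holds.
\end{example}

Fix an order $O\subset A$ and put
$$D=\{j\in A_{\RR}\mid j^2=-1,\ j\text{ is not central}\}.$$
This is the conjugacy class of $\diag(\ii,-\ii)$ in $M_2(\CC)$. Left multiplication by $j\in D$ is a complex structure on the real vector space $A_{\RR}$, and we obtain a four-dimensional complex torus
$$T_j=(A_{\RR}/O,\,j).$$
The ring $O$ acts on $T_j$ holomorphically by right multiplication.

The tangent space of $D$ at $j$ consists of the elements of $A_{\RR}$ anticommuting with $j$. It is stable under left multiplication by $j$. Hence $D$ is a connected complex submanifold of $\J$, and the $T_j$ form a family over it.

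\subsection{Projective members}

\begin{theorem}\label{projective}
The torus $T_j$ is projective if and only if $j=y/\sqrt{m}$, where $y\in A$ and $y^2=-m$ for a positive rational number $m$. Such points are dense in $D$.
\end{theorem}

\begin{proof}
If $j=y/\sqrt{m}$, then $A$ is a left vector space over $\QQ(y)\simeq\QQ(\sqrt{-m})$ and $j$ acts on $A_{\RR}$ as a scalar. Hence $T_j$ is isogenous to the fourth power of an elliptic curve.

Conversely, let $b$ be a polarization, and let $x\mapsto x^{\dagger}$ be the adjoint involution of $\End_{\QQ}A$ with respect to $b$. We embed $A$ into $\End_{\QQ}A$ by left multiplication. Let $B\subseteq A$ be the smallest $\QQ$-subalgebra such that $j\in B_{\RR}$. Since $j^{\dagger}=-j$, we have $j\in(B\cap B^{\dagger})_{\RR}$, whence $B^{\dagger}=B$.

The center $Z$ of $B$ is a number field stable under $\dagger$. Its elements commute with $j$, so on $Z$ the involution $\dagger$ is also the adjoint involution of the positive definite form $b(x,jy)$. Therefore either $Z$ is totally real and $\dagger$ is trivial on it, or $Z$ is a CM field and $\dagger$ is its complex conjugation \cite[\S21]{Mumford}.

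As $B$ is a division subalgebra of $A$ different from $\QQ$, its dimension is $2$, $4$, or $8$. We exclude the last two values.

If $B=A$, then $\dagger$ is an antiautomorphism of $A$ acting non-trivially on $Z=K$. Its composition with the standard involution of $A$ contradicts~\eqref{asym}.

If $\dim B=4$ and $B$ is not commutative, then $B$ is a quaternion algebra over $\QQ$. The multiplication map $B\otimes_{\QQ}K\to A$ is then an isomorphism, since its source is simple. This again contradicts \eqref{asym}.

If $B$ is a field of degree $4$, then it is a maximal subfield of $A$ and contains $K$. It is thus a CM field, and its real quadratic subfield is generated by an element $x\notin K$ with $x^2\in\QQ_{>0}$. Write $j=\lambda+\mu x$ with $\lambda,\mu\in K_{\RR}=\CC$. Here $\mu\ne0$, since $j$ is not central. The equation $j^2=-1$ gives $\lambda=0$ and $\mu\in\ii\RR$. Hence $j$ is a real multiple of $\kappa x$, where $\kappa\ne0$ is a purely imaginary element of $K$. But $\QQ(\kappa x)$ is a quadratic field, which contradicts the minimality of $B$.

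Thus $B$ is a quadratic field. It is imaginary because $j\in B_{\RR}$, and $j$ has the required form.

It remains to prove density. The algebra $A$ is ramified at a finite non-empty set of finite places $v$. For each rational prime $p$ there is a class in $\QQ_p^{\times}/(\QQ_p^{\times})^2$ which remains non-trivial in all completions of $K$ above $p$, because this group has order $\ge4$ and $[K:\QQ]=2$. By weak approximation, there is $m\in\QQ_{>0}$ such that $-m$ is not a square in $K_v$ for any ramified $v$. By the local-global principle for the Brauer group, the quadratic extension $K(\sqrt{-m})$ splits $A$, so it embeds into $A$. This gives one point $y/\sqrt{m}\in D$. Its conjugates under $A^{\times}$ have the same form, and they are dense in $D$, since $A^{\times}$ is dense in $A_{\RR}^{\times}$.
\end{proof}

\subsection{Real loci of the parameter space}

Let $s\in A\setminus K$ be such that $s^2\in K$ and $sOs^{-1}=O$. Conjugation by $s$ is an involution of $O$. By \eqref{real-family}, it makes the family of tori $T_j$ real. The real structure on the base is $j\mapsto-sjs^{-1}$, with real locus
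$$D_s=\{j\in D\mid sj=-js\}.$$

\begin{corollary}\label{dichotomy}
The following conditions are equivalent:
\begin{enumerate}
\item $T_j$ is projective for some $j\in D_s$;
\item $A\simeq(s^2,-m)_K$ for some positive rational number $m$;
\item $D_s$ is non-empty and $T_j$ is projective for a dense set of $j\in D_s$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, then Theorem~\ref{projective} provides $y\in A$ with $y^2=-m$ and $sy=-ys$, which gives (2).

Assume (2). By the Skolem--Noether theorem, the first generator of $(s^2,-m)_K$ may be taken to be $s$. If $y$ is the second one, then $j_0=y/\sqrt{m}\in D_s$. For any $j\in D_s$, the element $z=jj_0^{-1}$ commutes with $s$, i.e., lies in $K(s)_{\RR}\simeq\CC\times\CC$. Conjugation by $j_0$ interchanges the two factors. So the equation $j^2=-1$ means that $z=(\lambda,\lambda^{-1})$, and then $j=wj_0w^{-1}$ for $w=(\lambda,1)$. Approximating $w$ by elements of $K(s)^{\times}$, we approximate $j$ by points of $D_s$ with projective tori. This proves (3), and (3) obviously implies (1).
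\end{proof}

\begin{remark}
For fixed $m$, the equations $ys=-sy$, $y^2=-m$ define a torsor under the norm one torus of $K(s)/K$. The first Galois cohomology group of this torus embeds into $\Br K$, and the class of the torsor is $[A]-[(s^2,-m)_K]$. The obstruction is invisible over $\RR$: all the loci $D_s$ are conjugate under $A_{\RR}^{\times}$.
\end{remark}

\section{Results}
\label{results}

The torus $T_j$ also has deformations on which $O$ no longer acts. We now build manifolds whose topology retains this action.

\subsection{Construction of the manifolds}
\label{construction}

Choose a finite subset $\Sigma\subset O$ which contains $0$ and $1$ and generates $A$ as a $\QQ$-algebra. Consider the following left $A$-submodules of $A\oplus A$:
$$\Gamma_a=\{(x,xa)\mid x\in A\}\quad(a\in\Sigma),\qquad\Gamma_{\infty}=0\oplus A.$$
Below, $a$ runs over $\Sigma\cup\{\infty\}$. Since $A$ is a division algebra, any two of these subspaces are complementary. For each $j\in D$ they define four-dimensional subtori $Z_a\subset T_j\times T_j$, any two of which meet transversally in a finite set.

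Fix $n\ge8$. Let $M=(\CC/\ZZ[\ii])^{n-8}$, with its standard real structure, and put $S=T_j\times T_j\times M$. We define a manifold $W$ of dimension $n$ containing $T_j\times T_j$.

If $n=8$, we take $W=S$. If $n>8$, then $W$ is the Kummer manifold of $S$: we blow up the points of order $\le2$ in $S$ and divide by $x\mapsto-x$. This manifold is K\"ahler and simply connected, see \cite{Spanier}, \cite[\S3]{Voisin1}. We fix a real point $p\in M$ with $2p\ne0$. Then $T_j\times T_j\times\{p\}$ embeds into $W$, away from the exceptional divisors.

Let $X'$ be the blow-up of $W$ at all points lying on at least two of the $Z_a$. The strict transforms $Z'_a\subset X'$ are smooth and pairwise disjoint, of codimension $n-4$. Finally, let $X_j$ be the blow-up of $X'$ along all the $Z'_a$, and $E_a\subset X_j$ be the exceptional divisors.

The manifold $X_j$ is compact K\"ahler of dimension $n$. It is simply connected if $n\ge9$, and projective if $T_j$ is projective. By \ref{universal}, all the centers vary in families smooth over $D$, so the $X_j$ form a family over $D$.

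Call an element $s\in A\setminus K$ \emph{admissible} if $s^2\in K$ and conjugation by $s$ preserves both $O$ and $\Sigma$. For such $s$, the map
$$(j;\,x_1,x_2,u)\mapsto(-sjs^{-1};\ sx_1s^{-1},\,sx_2s^{-1},\,\bar{u})$$
is a real structure on the family of tori $S$. It commutes with $-1$, fixes $p$, and sends $\Gamma_a$ to $\Gamma_{sas^{-1}}$ and $\Gamma_{\infty}$ to itself. Hence it lifts to the family of the $X_j$. For $j\in D_s$ we obtain a real structure $\sigma_s$ on $X_j$. Its real locus is not empty. Indeed, the real locus of $S$ contains $0$, so it is a totally real submanifold of dimension $n$ and is not contained in any proper analytic subset of $S$.

\subsection{The cohomology algebra}

Put $X=X_j$ and $U=\Ho1(S,\QQ)$, so that
$$U^*=A\oplus A\oplus\mathrm{H}_1(M,\QQ).$$
The even part of the exterior algebra of $U$ is the rational cohomology algebra of $S/\{\pm1\}$. Pull-back embeds it into $\Ho*(X,\QQ)$. We have
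$$\Ho2(X,\QQ)=\Lambda^2U\oplus N,$$
where $N$ has a basis consisting of the classes $[E_a]$ and the pull-backs of the classes $[P_k]$. Here $P_k\simeq\PP^{n-1}$ are the exceptional divisors of $X'$, including those of the Kummer construction. They are pairwise disjoint, with normal bundles $\mathcal{O}(-1)$ or $\mathcal{O}(-2)$.

\begin{lemma}\label{ring}
Let $(R_t)_{t\in\RR}$ be a one-parameter group of automorphisms of the graded algebra $\Ho*(X,\RR)$. Then $R_t$ preserves $\Lambda^2U_{\RR}$ and acts on it as $\Lambda^2\exp t\xi$ for a unique $\xi\in\End U_{\RR}$. The transpose of $\xi$ preserves $A_{\RR}\oplus A_{\RR}$ and acts on it as left multiplication by some $c\in A_{\RR}$.
\end{lemma}

\begin{proof}
We first find the classes $x\in\Ho2(X,\CC)$ with $x^2=0$. Write $x=y+\sum q_a[E_a]$, where $y$ comes from $X'$. In the decomposition \eqref{blow-up}, the last component of $x^2$ along $Z'_a$ is $q_a^2\,\iota_*\zeta$. Hence all $q_a$ vanish and $y^2=0$ on $X'$. Now write $y=\theta+\sum r_k[P_k]$ with $\theta\in\Lambda^2U_{\CC}$. Restricting the equation $y^2=0$ to $P_k$ gives $r_k=0$. Thus the classes of square zero are exactly the decomposable elements of $\Lambda^2U_{\CC}$. They span this space, and the first assertion follows from Lemma~\ref{Plucker}.

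Next we recover $N$. The images of the divisors $E_a$ and $P_k$ in $S/\{\pm1\}$ have dimension $\le n-2$, so that $N\cdot\Lambda^{2n-2}U=0$. By Poincar\'e duality on $S$, the space $N_{\RR}$ is the whole annihilator of $\Lambda^{2n-2}U_{\RR}$ in $\Ho2(X,\RR)$. As $\Lambda^{2n-2}U_{\RR}$ is spanned by products of elements of $\Lambda^2U_{\RR}$, the group $R_t$ preserves $N_{\RR}$.

For $x=\sum r_k[P_k]+\sum q_a[E_a]\in N_{\RR}$, let $\Ann x$ be the annihilator of $x$ in $\Lambda^2U_{\RR}$. Any $\theta\in\Lambda^2U_{\RR}$ annihilates the $[P_k]$. By \eqref{blow-up} and the injectivity of $\Ho2(Z_a)\to\Ho2(Z'_a)$, we get
$$\Ann x=\bigcap_{q_a\ne0}I_a,\qquad\text{where }I_a=\Ker\bigl[\Lambda^2U_{\RR}\to\Ho2(Z_a,\RR)\bigr].$$
So the subspaces $\Ann x$ are finite in number. The connected group $R_t$ permutes them, and therefore preserves each of them. In particular, it preserves $I_a=\Ann[E_a]$.

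The orthogonal complement of $I_a$ in $\Lambda^2U^*_{\RR}$ is $\Lambda^2(\Gamma_a)_{\RR}$, and this subspace determines $(\Gamma_a)_{\RR}$. Hence the transpose of $\xi$ preserves every $(\Gamma_a)_{\RR}$. Taking $a=0,\infty,1$, we see that it acts on $A_{\RR}\oplus A_{\RR}$ as $\varphi\oplus\varphi$ for some $\RR$-linear operator $\varphi$. The other values of $a$ give $\varphi(xa)=\varphi(x)a$ for all $a\in\Sigma$, hence for all $a\in A_{\RR}$. Thus $\varphi$ is left multiplication by $c=\varphi(1)$.
\end{proof}

\subsection{Real algebraic approximations}

\begin{theorem}\label{criterion}
Every $X_j$, $j\in D$, has an algebraic approximation. Let $s$ be admissible and $j\in D_s$.
\begin{enumerate}
\item If $A\simeq(s^2,-m)_K$ for some positive rational number $m$, then $(X_j,\sigma_s)$ has a real algebraic approximation.
\item Otherwise, there is no real projective manifold $(Y,\tau)$ with an isomorphism of graded algebras $\Ho*(Y,\QQ)\simeq\Ho*(X_j,\QQ)$ carrying $\tau^*$ to $\sigma_s^*$.
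\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion and (1) follow from Theorem~\ref{projective} and Corollary~\ref{dichotomy}, applied to the family constructed in \ref{construction}.

Suppose that $(Y,\tau)$ and an isomorphism as in (2) are given. We identify the two algebras, and note that $\dim Y=n$. Apply Lemma~\ref{ring} to the group $R_t=h(e^{\ii t})$ coming from the Hodge decomposition of $Y$. We obtain $\xi\in\End U_{\RR}$ and $c\in A_{\RR}$. We shall prove that $-c\in D_s$ and that $T_{-c}$ is projective. By Corollary~\ref{dichotomy}, this puts us in case (1).

The generator of $R_t$ on $\Ho2(Y,\RR)$ is semisimple with eigenvalues in $\{0,\pm2\ii\}$. Hence $\xi$ is semisimple, and the sum of any two members of its list of eigenvalues lies in $\{0,\pm2\ii\}$. Each eigenvalue of $c$ on $A_{\RR}$ occurs at least twice in this list. So these eigenvalues lie in $\{0,\pm\ii\}$, and $0$ cannot occur together with $\pm\ii$. Therefore $c=0$ or $c^2=-1$.

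If $c=0$, then $\Ker\xi$ contains three linearly independent vectors $u_1,u_2,u_3$. The classes $u_1\wedge u_2$ and $u_1\wedge u_3$ are real and fixed by $R_t$, i.e., of type $(1,1)$ on $Y$. Their squares and their product vanish. Thus they span a totally isotropic plane for the form $\int_Y\alpha\beta\omega^{n-2}$ on $\Ho{1,1}(Y,\RR)$, where $\omega$ is a K\"ahler class. This is impossible, since by the Hodge index theorem the form is non-degenerate with exactly one positive square. Hence $c^2=-1$.

By \eqref{reverse} and the uniqueness of $\xi$, the operator $\xi$ anticommutes with the action of the real structure of $S$ on $U_{\RR}$. After transposition this reads $scs^{-1}=-c$. In particular, $c$ is not central, and $-c\in D_s$.

Finally, $\Lambda^2U$ is a Hodge substructure of $\Ho2(Y,\QQ)$. So it is polarizable, and so is its dual $\Lambda^2U^*$. The latter contains the substructure
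$$\Gamma_0\wedge\Gamma_{\infty}\simeq A\otimes_{\QQ}A,$$
on which $e^{\ii t}$ acts as $\exp(-tc)\ot\exp(-tc)$. This is the tensor square of the Hodge structure of $T_{-c}$. By Lemma~\ref{square}, the torus $T_{-c}$ is projective.
\end{proof}

Both cases of Theorem~\ref{criterion} can occur on the same complex manifold.

\begin{theorem}\label{main}
For every $n\ge8$ there is a compact K\"ahler manifold $X$ of dimension $n$, simply connected if $n\ge9$, with two real structures $\sigma,\sigma'$ having non-empty real loci, such that:
\begin{enumerate}
\item $(X,\sigma')$ has a real algebraic approximation, and in particular $X$ has an algebraic approximation;
\item $(X,\sigma)$ is not equivariantly homotopy equivalent to any real projective manifold, and in particular is not real deformation equivalent to one.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the algebra $A$ of Example~\ref{algebra}, with
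$$O=\ZZ[\ii]\oplus\ZZ[\ii]e\oplus\ZZ[\ii]f\oplus\ZZ[\ii]ef,\qquad\Sigma=\{0,\,1,\,\ii,\,\pm e,\,\pm f\}.$$
Conjugation by $e$ fixes $e$ and changes the sign of $f$, and similarly for $f$. Hence both $e$ and $f$ are admissible. Since $(ef)^2=-2(2+\ii)$, the element
$$j=\frac{ef}{\sqrt{2(2+\ii)}}\in A_{\RR}$$
has square $-1$, the root being taken in the center $\CC$. It anticommutes with $e$ and $f$, so $j\in D_e\cap D_f$. Put $X=X_j$, $\sigma=\sigma_e$, and $\sigma'=\sigma_f$.

The element $\ii e$ anticommutes with $f$ and has square $-2$. Hence $A\simeq(f^2,-2)_K$, and (1) follows from Theorem~\ref{criterion}(1).

On the other hand, for every rational $m>0$ we have
$$(e^2,-m)_K=(2,-m)_{\QQ}\otimes_{\QQ}K,$$
which is not isomorphic to $A$ by \eqref{asym}. Now (2) follows from Theorem~\ref{criterion}(2) and~\ref{deform}.
\end{proof}

\begin{remark}
The blow-ups cannot be omitted. Suppose that an involution $\sigma$ of a lattice $L\subset V$ anticommutes with a complex structure $J$, and let $V^{\pm}\subset V$ be its eigenspaces. The complex structures anticommuting with $\sigma$ correspond to the isomorphisms $V^+_{\RR}\to V^-_{\RR}$. The rational isomorphisms are dense, and they give tori isogenous to powers of $\CC/\ZZ[\ii]$. Thus $S$ and $W$ have real algebraic approximations, and $(X,\sigma)$ is bimeromorphic over $\RR$ to a manifold which has one.
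\end{remark}

In the complex case, Voisin \cite{Voisin2} constructed K\"ahler manifolds none of whose smooth bimeromorphic models deforms to a projective manifold. We do not know whether a real structure alone can produce an obstruction of this strength on a manifold having an algebraic approximation.

\end{document}
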